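\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bm}{\mathbf m}
\newcommand{\by}{\mathbf y}
\newcommand{\hk}{\operatorname{hk}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}

\title{Hahn polynomials on contingency tables, intertwining functions for two Young subgroups and the range of the tree method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct an explicit orthogonal basis for the intertwining functions on the symmetric group with respect to two arbitrary Young subgroups. Its elements are polynomials in the entries and in the margins of a contingency table, and their squared norms split into linear factors. They form a complete system of orthogonal polynomials for the Fisher--Yates distribution; for tables with two columns they are the multidimensional Hahn polynomials. We also find the exact range of Scarabotti's tree method. A pair of binary trees carries an orthogonal system that is rational in the margins and has norms of this kind if and only if one tree has two leaves or both trees are combs.\footnote{{\it Math. Subj. Class.} Primary: 33C80. Secondary: 20C30, 33C50, 62H17.}
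\end{abstract}

\section{Introduction}

Many discrete orthogonal polynomials are matrix coefficients of a finite group, taken between vectors fixed by two subgroups. For two Young subgroups $S_\ba=S_{a_1}\times\dotsb\times S_{a_h}$ and $S_\bb=S_{b_1}\times\dotsb\times S_{b_k}$ of $S_n$, these intertwining functions live on the $h\times k$ contingency tables with margins $\ba$ and $\bb$, weighted by the Fisher--Yates distribution. Dunkl expressed them by Hahn polynomials for $h=k=2$ \cite{Du1} and for $h=3$, $k=2$ \cite{Du2}. In \cite{Sc}, Scarabotti treated $k=2$ and any $h$. To each binary tree with $h$ leaves he attached an orthogonal basis made of products of Hahn polynomials, one tree giving the polynomials of Karlin and McGregor \cite{KM}. For general tables, Simper \cite{Si} showed that the orthogonal polynomials are the eigenfunctions of the random transpositions chain. She computed linear and quadratic eigenfunctions, and pointed out that the polynomials had not been computed in general.

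The purpose of this paper is to remove the restriction $k=2$. For all $\ba$ and $\bb$ we give an explicit orthogonal basis of polynomials $H_{P,Q}$, indexed by pairs of semistandard tableaux, together with their degrees and a product formula for their norms (Theorem \ref{main}). Each $H_{P,Q}$ is a finite sum of products of Hahn-type polynomials whose arguments are partitions. This basis is adapted to two trees of the Karlin--McGregor type, which we call combs. It is natural to ask for a similar basis for every pair of trees. We prove that there is none: if $h,k\geq3$ and one of the trees is not a comb, then no adapted orthogonal system that is rational in the margins has norms that split into linear factors. So the systems of \cite{Sc} and those constructed here cover all the pairs of trees for which such a system exists (Theorem \ref{trees}).

The paper is organized as follows. In Section 2 we start from Young's orthogonal form and prove an explicit Pieri rule, which describes an invariant vector after the first row of its diagram is removed. In Section 3 we iterate this rule to obtain the polynomials $H_{P,Q}$, and we derive their difference equations and their extension to continuous parameters. Section 4 is devoted to arbitrary trees.

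Part of our material is classical. The orthogonality of the matrix coefficients between Gelfand--Tsetlin vectors is an instance of Schur's relations, and their generating functions are the $D^\lambda$-polynomials of \cite{Lo}. Formula \eqref{GG} is a form of a result of Gelfand and Graev \cite{GG}. The numbers $W$ in Lemma \ref{face} are, up to normalization, the isoscalar factors of the unitary group for coupling with a symmetric power, which were evaluated in \cite{AJJ,CCB}. We include proofs because we need these results in a particular form. The $S_a\times S_b\times S_c$-invariant vectors for diagrams with three rows were studied in \cite{Sc3}. Our contribution is the polynomial formula with its norms and consequences, and the classification of the trees.

\section{Young subgroups and Hahn polynomials on partitions}

We use freely the hook formula, Young's rule, Young's orthogonal form and the Littlewood--Richardson rule; see \cite{JK}.

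\subsection{Contingency tables}

Let $\ba=(a_1,\dotsc,a_h)$ and $\bb=(b_1,\dotsc,b_k)$ be compositions of $n$, with zero parts allowed. They cut $\{1,\dotsc,n\}$ into consecutive intervals $A_1,\dotsc,A_h$ and $B_1,\dotsc,B_k$, whose stabilizers are $S_\ba$ and $S_\bb$. We set $[u]_m=u(u-1)\dotsb(u-m+1)$. For vectors and matrices, the symbols $\ba!$, $[\ba]_\by$, $X!$, $\binom XY$ and $z^X$ denote products over all entries, and $|X|$ is the sum of the entries.

The double coset $S_\ba gS_\bb$ is determined by the matrix $X(g)=(|A_i\cap gB_j|)_{i,j}$. In this way the double cosets correspond to the \emph{tables}: the matrices $X=(x_{ij})$ of nonnegative integers with row sums $\ba$ and column sums $\bb$. The double coset of $X$ has $\ba!\,\bb!/X!$ elements. Hence the $S_\ba$--$S_\bb$ intertwining functions (the functions constant on double cosets) are the functions on tables, with scalar product
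\[
\langle F,F'\rangle=\sum_X\pi(X)F(X)\overline{F'(X)},\qquad \pi(X)=\frac{\ba!\,\bb!}{n!\,X!}.
\]
If $Y$ is a table with margins $\by,\by'$ and $|Y|\leq n$, the substitution $X\mapsto X-Y$ gives
\begin{equation}\label{moments}
\sum_X\pi(X)\binom XY=\frac{[\ba]_\by[\bb]_{\by'}}{Y!\,[n]_{|Y|}}.
\end{equation}

\subsection{Partitions and horizontal strips}

We identify a partition with its diagram. The box in row $i$ and column $j$ has content $c(\square)=j-i$. For a skew diagram $\theta$ we set
\[
[u]_\theta=\prod_{\square\in\theta}(u-c(\square)).
\]
We write $\bar\lambda=(\lambda_2,\lambda_3,\dotsc)$. The notation $\mu\prec\lambda$ means that $\lambda/\mu$ is a horizontal strip, that is $\bar\lambda\subseteq\mu\subseteq\lambda$. Thus
\begin{equation}\label{interlace}
\mu\prec\lambda\iff\bar\lambda\prec\mu\ \text{ and }\ \mu_1\leq\lambda_1.
\end{equation}
Let $\lambda\vdash n$ and $d=|\bar\lambda|$. We denote by $\hk(\lambda)$ the product of the hook lengths and by $f^\lambda=n!/\hk(\lambda)$ the dimension of the irreducible representation $S^\lambda$. Telescoping along the columns of $\bar\lambda$, one finds
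\begin{equation}\label{hook}
\frac{\hk(\lambda)}{\hk(\bar\lambda)}=\lambda_1!\,\frac{[\lambda_1+1]_{\bar\lambda}}{[\lambda_1]_{\bar\lambda}},
\qquad\text{hence}\qquad
f^\lambda=\frac{[n]_d\,[n-d]_{\bar\lambda}}{\hk(\bar\lambda)\,[n-d+1]_{\bar\lambda}}.
\end{equation}

For $\rho\subseteq\kappa\subseteq\nu$ with $\rho\prec\nu$ we define
\[
\omega(\rho,\kappa,\nu)=\prod_{\square\in\kappa/\rho}\ \prod_{\square'\in\nu/\kappa}\left(1+\frac1{c(\square')-c(\square)}\right).
\]
This rational number is positive, because boxes in different rows of a horizontal strip have contents differing by at least $2$. When $\nu/\rho$ lies in one row, it equals $\binom{|\nu/\rho|}{|\kappa/\rho|}$.

A (semistandard) \emph{tableau} of shape $\lambda$ and weight $\ba$ is a chain
\[
P=(\emptyset=P_0\prec P_1\prec\dotsb\prec P_h=\lambda),\qquad |P_i/P_{i-1}|=a_i.
\]
Removing its first row gives the tableau $\bar P=(\bar P_0,\dotsc,\bar P_h)$ of shape $\bar\lambda$. Let $\bm$ be the weight of $\bar P$, and let
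\begin{equation}\label{pi}
p_i=a_1+\dotsb+a_i-|\bar P_i|
\end{equation}
be the first part of $P_i$. We attach three positive numbers to $P$:
\begin{align}
K(P)&=\prod_{i=1}^h[p_{i-1}]_{\bar P_i/\bar P_{i-1}}\,[p_i+1]_{\bar P_i/\bar P_{i-1}},\notag\\
M(P)&=(\ba-\bm)!\,K(P)\,M(\bar P)\qquad(M=1\text{ for the empty shape}),\notag\\
N(P)&=\frac{[\ba]_\bm\,K(P)}{M(\bar P)}=\frac{\ba!\,K(P)^2}{M(P)}.\label{N}
\end{align}
For fixed $\bar P$, the number $N(P)$ is a constant times a product of linear functions of $\ba$.

The following auxiliary weights are used only in the proofs. Fix an integer $\ell$ not smaller than the number of rows of any partition under consideration. Put $\tilde\lambda_i=\lambda_i-i$ for $1\leq i\leq\ell$ and $\Delta(\lambda)=\prod_{i<j}(\tilde\lambda_i-\tilde\lambda_j)$. For $\mu\prec\lambda$ set
\[
w(\lambda/\mu)=\Delta(\mu)\,\frac{\prod_{i<j}(\tilde\mu_i-\tilde\lambda_j-1)!}{\prod_{i\leq j}(\tilde\lambda_i-\tilde\mu_j)!},
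\qquad
C_\lambda=\frac{\Delta(\bar\lambda)}{\prod_j(\tilde\lambda_1+j)!},
\]
and $w(P)=\prod_iw(P_i/P_{i-1})$. Note that $w(\lambda/\lambda)=1$ and $C_\emptyset=1$.

\begin{lemma}\label{weights}
For $\rho\subseteq\kappa\subseteq\nu$ with $\rho\prec\nu$,
\begin{equation}\label{w1}
\omega(\rho,\kappa,\nu)=\frac{w(\nu/\kappa)\,w(\kappa/\rho)}{w(\nu/\rho)}.
\end{equation}
For $\kappa\prec\lambda$,
\begin{equation}\label{w2}
w(\lambda/\kappa)\,w(\kappa/\bar\lambda)=\frac{C_\lambda\,[\lambda_1]_\kappa}{\hk(\kappa)}.
\end{equation}
For a tableau $P$ of shape $\lambda$,
\begin{equation}\label{w3}
w(P)=\frac{C_\lambda[\lambda_1]_{\bar\lambda}\hk(\lambda)}{(\ba-\bm)!\,K(P)}\,w(\bar P).
\end{equation}
In particular, $w(P)M(P)$ depends only on the shape of $P$.
\end{lemma}

\begin{proof}
In the definition of $\omega$, the product over the boxes $\square$ in row $j$ telescopes to $(c(\square')-\tilde\rho_j)/(c(\square')-\tilde\kappa_j)$. The product of these quotients over the boxes $\square'$ in row $i$ is
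\[
\frac{(\tilde\nu_i-\tilde\rho_j)!\,(\tilde\kappa_i-\tilde\kappa_j)!}{(\tilde\kappa_i-\tilde\rho_j)!\,(\tilde\nu_i-\tilde\kappa_j)!}\quad(i\leq j),
\qquad
\frac{(\tilde\rho_j-\tilde\kappa_i-1)!\,(\tilde\kappa_j-\tilde\nu_i-1)!}{(\tilde\rho_j-\tilde\nu_i-1)!\,(\tilde\kappa_j-\tilde\kappa_i-1)!}\quad(i>j).
\]
Multiplying over all $i,j$ gives \eqref{w1}.

The shifted parts of $\bar\lambda$ are $\tilde\lambda_2+1,\dotsc,\tilde\lambda_\ell+1,-\ell$. After cancellation, the left side of \eqref{w2} is therefore
\[
\frac{\Delta(\kappa)}{\prod_j(\tilde\kappa_j+\ell)!}\cdot\frac{\Delta(\bar\lambda)}{\prod_j(\tilde\lambda_1-\tilde\kappa_j)!}.
\]
The first factor is $1/\hk(\kappa)$. The second is $C_\lambda[\lambda_1]_\kappa$, since $[\lambda_1]_\kappa=\prod_j(\tilde\lambda_1+j)!/(\tilde\lambda_1-\tilde\kappa_j)!$.

Now let $\mu\prec\lambda$. Apply \eqref{w2} to $\mu\prec\lambda$ and to $\bar\lambda\prec\mu$, and divide. Using \eqref{hook} and $[\lambda_1]_\mu=\lambda_1!\,[\lambda_1+1]_{\bar\mu}/(\lambda_1-\mu_1)!$, we get
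\begin{align*}
\frac{w(\lambda/\mu)}{w(\bar\lambda/\bar\mu)}
&=\frac{C_\lambda[\lambda_1]_\mu\hk(\bar\lambda)}{C_\mu[\mu_1]_{\bar\lambda}\hk(\mu)}\\
&=\frac{C_\lambda[\lambda_1]_{\bar\lambda}\hk(\lambda)}{C_\mu[\mu_1]_{\bar\mu}\hk(\mu)}\cdot
\frac1{(\lambda_1-\mu_1)!\,[\mu_1]_{\bar\lambda/\bar\mu}\,[\lambda_1+1]_{\bar\lambda/\bar\mu}}.
\end{align*}
The product of these identities along $P$ is \eqref{w3}. The last assertion follows by induction on the number of rows.
\end{proof}

\subsection{Invariant vectors}

The space $S^\lambda$ has Young's orthonormal basis $\{v_{\mathsf t}\}$, indexed by the standard tableaux. Let $c_{\mathsf t}(p)$ be the content of the box containing $p$, and let $s_p$ be the transposition $(p,p+1)$. Then
\begin{equation}\label{young}
s_pv_{\mathsf t}=r^{-1}v_{\mathsf t}+\sqrt{1-r^{-2}}\;v_{s_p\mathsf t},\qquad r=c_{\mathsf t}(p+1)-c_{\mathsf t}(p).
\end{equation}
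For a tableau $P$ of shape $\lambda$ and weight $\ba$ we set
\begin{equation}\label{vP}
v_P=\frac1{\sqrt{\ba!}}\sum_{\mathsf t}\ \prod_{i=1}^h\ \prod_{\substack{p,q\in A_i\\p<q}}\left(1+\frac1{c_{\mathsf t}(q)-c_{\mathsf t}(p)}\right)^{1/2}v_{\mathsf t},
\end{equation}
where $\mathsf t$ runs over the standard tableaux in which each $A_i$ fills $P_i/P_{i-1}$. By construction, $v_P$ lies in the isotypic component of type $P_i$ for the group $\Sym(A_1\cup\dotsb\cup A_i)$.

\begin{lemma}\label{basis}
The vectors $v_P$ form an orthonormal basis for the $S_\ba$-invariant vectors in $S^\lambda$.
\end{lemma}

\begin{proof}
Let $p,p+1\in A_i$ and let $\mathsf t$ occur in \eqref{vP}. If $r=1$, then $s_p$ fixes $v_{\mathsf t}$. Otherwise $|r|\geq2$, and the terms of $\mathsf t$ and $s_p\mathsf t$ add up to a multiple of $\sqrt{1+1/r}\,v_{\mathsf t}+\sqrt{1-1/r}\,v_{s_p\mathsf t}$, which is fixed by \eqref{young}. Thus $v_P$ is invariant.

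Antisymmetrizing $\prod_{p<q}(c_q-c_p+1)$ kills all its terms of lower degree, so
\[
\sum_{\sigma\in S_m}\prod_{p<q}\left(1+\frac1{c_{\sigma(q)}-c_{\sigma(p)}}\right)=m!.
\]
Apply this to the contents of a horizontal strip. An ordering in which a box precedes its left neighbor contributes $0$, and the other orderings are the standard ones. Hence $\lVert v_P\rVert=1$. Distinct vectors $v_P$ have disjoint supports, and by Young's rule their number is the dimension of the invariant subspace.
\end{proof}

For tableaux $P,Q$ of shape $\lambda$ and weights $\ba,\bb$, and for an $h\times k$ matrix $z$, we set
\[
\varphi_{P,Q}(X(g))=\langle v_P,gv_Q\rangle,\qquad
D_{P,Q}(z)=\sqrt{\ba!\,\bb!}\sum_X\varphi_{P,Q}(X)\frac{z^X}{X!}.
\]
Letting the weights vary, with $\lambda,h,k$ fixed, we obtain a matrix $D(z)$. It satisfies
\begin{equation}\label{mult}
D(zz')=D(z)D(z'),\qquad D(z^{\top})=D(z)^{\top}.
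\end{equation}
The second identity holds because $\varphi_{P,Q}$ is real. For the first, put $e_\bb=e_1^{\otimes b_1}\otimes\dotsb\otimes e_k^{\otimes b_k}$. By Lemma \ref{basis}, the vectors $(n!\,\bb!)^{-1/2}\sum_ggv_Q\otimes ge_\bb$ form an orthonormal basis of the $S_n$-invariants in $S^\lambda\otimes(\mathbb C^k)^{\otimes n}$. In these bases, the operator $1\otimes z^{\otimes n}$ has the entries
\[
(\ba!\,\bb!)^{-1/2}\sum_g\langle v_P,gv_Q\rangle z^{X(g)}=D_{P,Q}(z).
\]

\subsection{An explicit Pieri rule}

Let $\alpha\prec\beta\prec\nu$ and $\alpha\prec\rho\prec\nu$. We define a polynomial in two variables by
\begin{equation}\label{Sigma}
\Sigma^{\alpha\beta}_{\rho\nu}(u,v)=\sum_{\substack{\rho\cup\beta\subseteq\kappa\subseteq\nu\\ \alpha\prec\kappa}}
(-1)^{|\kappa/\rho|}\,\omega(\rho,\kappa,\nu)\,\omega(\alpha,\beta,\kappa)\,[u]_{\kappa/\rho}\,[v]_{\nu/\kappa}.
\end{equation}
Let $G_i$ be the square matrix that has the block $\bigl(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\bigr)$ in rows and columns $i,i+1$, and agrees with the identity elsewhere.

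\begin{lemma}\label{face}
We have $D_{P,Q}(G_i)=0$ unless $P_j=Q_j$ for all $j\neq i$. In that case, with $(\rho,\mu,\nu,\zeta)=(P_{i-1},P_i,Q_i,P_{i+1})$, this entry equals
\begin{equation}\label{W}
W(\rho,\mu,\nu,\zeta)=\left(\frac{w(\zeta/\mu)\,w(\nu/\rho)\,w(\zeta/\nu)}{w(\mu/\rho)}\right)^{1/2}
\frac{C_\mu[\mu_1]_\rho}{C_\zeta[\zeta_1]_\nu}\cdot
\frac{\Sigma^{\bar\mu\bar\zeta}_{\rho\nu}(\mu_1,\zeta_1)}{w(\bar\zeta/\bar\mu)}.
\end{equation}
\end{lemma}

\begin{proof}
We first compute $D_{P,Q}(I+e_{i,i+1})$, where $e_{ij}$ denotes a matrix unit. At most one table contributes. It is diagonal except for the entry $x_{i,i+1}=t=a_i-b_i\geq0$, and it is the table of the identity permutation. Therefore
\[
D_{P,Q}(I+e_{i,i+1})=\binom{a_i}t^{1/2}\binom{b_{i+1}}t^{1/2}\langle v_P,v_Q\rangle.
\]
By \eqref{vP}, splitting the part $a_i$ into $(b_i,t)$ gives
\[
v_P=\binom{a_i}t^{-1/2}\sum_\kappa\omega(P_{i-1},\kappa,P_i)^{1/2}\,v_{(\dotsc,P_{i-1},\kappa,P_i,\dotsc)},
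\]
where $P_{i-1}\subseteq\kappa\subseteq P_i$ and $|P_i/\kappa|=t$. Expand $v_Q$ in the same way, splitting $b_{i+1}$ into $(t,a_{i+1})$. The two expansions have a common term only if $P_j=Q_j$ for $j\neq i$ and $Q_i\subseteq P_i$. In that case they have exactly one, and
\begin{equation}\label{GG}
D_{P,Q}(I+e_{i,i+1})=\bigl(\omega(P_{i-1},Q_i,P_i)\,\omega(Q_i,P_i,P_{i+1})\bigr)^{1/2}.
\end{equation}

For diagonal $z$, the matrix $D(z)$ is diagonal with entries $\prod_jz_{jj}^{a_j}$. Moreover
\[
\begin{pmatrix}0&1\\1&1\end{pmatrix}=\begin{pmatrix}1&1\\0&1\end{pmatrix}\begin{pmatrix}-1&0\\0&1\end{pmatrix}\begin{pmatrix}1&0\\1&1\end{pmatrix}.
\]
Now \eqref{mult}, \eqref{GG} and \eqref{w1} give the first assertion, and also
\[
D_{P,Q}(G_i)=\left(\frac{w(\zeta/\mu)\,w(\zeta/\nu)}{w(\mu/\rho)\,w(\nu/\rho)}\right)^{1/2}
\sum_\kappa(-1)^{|\kappa/\rho|}\,w(\nu/\kappa)\,w(\kappa/\rho)\,\frac{w(\mu/\kappa)}{w(\zeta/\kappa)},
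\]
where $\rho\prec\kappa\prec\zeta$ and $\kappa\subseteq\mu\cap\nu$. Here $w(\nu/\kappa)w(\kappa/\rho)=w(\nu/\rho)\,\omega(\rho,\kappa,\nu)$, while \eqref{w2} and \eqref{w1} give
\[
\frac{w(\mu/\kappa)}{w(\zeta/\kappa)}
=\frac{C_\mu[\mu_1]_\kappa\,w(\kappa/\bar\zeta)}{C_\zeta[\zeta_1]_\kappa\,w(\kappa/\bar\mu)}
=\frac{C_\mu[\mu_1]_\rho}{C_\zeta[\zeta_1]_\nu}\cdot\frac{\omega(\bar\mu,\bar\zeta,\kappa)}{w(\bar\zeta/\bar\mu)}\,[\mu_1]_{\kappa/\rho}[\zeta_1]_{\nu/\kappa}.
\]
By \eqref{interlace}, the present $\kappa$ are exactly those in \eqref{Sigma} with $\kappa_1\leq\mu_1$. The other terms of \eqref{Sigma} vanish, because $\rho_1\leq\mu_1<\kappa_1$ implies $[\mu_1]_{\kappa/\rho}=0$.
\end{proof}

\begin{lemma}\label{poly}
Put $m=|\beta/\alpha|$ and $y=|\nu/\rho|$. Then
\begin{equation}\label{E}
E^{\alpha\beta}_{\rho\nu}(u,v)=\frac{[v-u+m]_m}{[v-u+m]_y}\,\Sigma^{\alpha\beta}_{\rho\nu}(u,v)
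\end{equation}
is a polynomial in $u,v$ with rational coefficients.
\end{lemma}

\begin{proof}
For $y\leq m$ this is clear. For $y>m$ we must show that $\Sigma^{\alpha\beta}_{\rho\nu}$ vanishes on the lines $v-u=j$, for $j=0,\dotsc,y-m-1$. Take an integer $u\geq\nu_1$, and set $\mu=(u,\alpha)$ and $\zeta=(u+j,\beta)$. Then $\rho\prec\mu\prec\zeta$ and $\rho\prec\nu\prec\zeta$. Appending these two chains to a tableau of shape $\rho$, we realize $W(\rho,\mu,\nu,\zeta)$ as an entry $D_{P,Q}(G_i)$.

The only nonzero entry in row $i$ of $G_i$ is in column $i+1$. Hence $D_{P,Q}(G_i)=0$ whenever $a_i>b_{i+1}$. In our case $a_i-b_{i+1}=|\mu/\rho|-|\zeta/\nu|=y-m-j>0$. All the factors in \eqref{W} other than $\Sigma$ are positive. So $\Sigma^{\alpha\beta}_{\rho\nu}(u,u+j)=0$ for infinitely many $u$.
\end{proof}

\begin{example}\label{onerow}
Take $\alpha=(i)$, $\beta=(i+m)$, $\rho=(i+c-y)$, $\nu=(i+c)$, and $u=b+i$, $v=a+b+i-m$. Two applications of the Chu--Vandermonde identity turn \eqref{E} into
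\[
\frac1{m!}\sum_{l=0}^m(-1)^l\binom ml[y]_l\,[b-c+y]_l\,[c-y]_{m-l}\,[a-y]_{m-l}.
\]
This is the expanded Rodrigues formula for the Hahn polynomial of degree $m$ in $y$, with weight $\binom ay\binom b{c-y}$.
\end{example}

Let $P$ and $R$ be tableaux with $h$ steps, of shapes $\lambda$ and $\bar\lambda$. We set
\begin{equation}\label{EP}
E_P(R)=\prod_{i=1}^hE^{\bar P_{i-1}\,\bar P_i}_{R_{i-1}\,R_i}(p_{i-1},p_i)
\end{equation}
if $\bar P_i\prec R_i$ for all $i$, and $E_P(R)=0$ otherwise. By \eqref{pi} and Lemma \ref{poly}, for fixed $\bar P$ and $R$ this is a polynomial in $\ba$.

Let $d=|\bar\lambda|$, and let $R^+$ be the tableau obtained by appending $\lambda$ to the chain $R$. By \eqref{young} and \eqref{vP}, the map $v_{\mathsf t}\mapsto v_{\mathsf t^+}$ is an $S_d$-equivariant isometry of $S^{\bar\lambda}$ into $S^\lambda$, and it sends $v_R$ to $v_{R^+}$. We identify $S^{\bar\lambda}$ with its image, on which the second factor of $S_d\times S_{n-d}$ acts trivially. Let $\Pi$ be the orthogonal projection onto it. For each $d$-subset $J$ choose $\sigma_J\in S_n$ mapping $\{1,\dotsc,d\}$ increasingly onto $J$. The operator $\sum_J\sigma_J\Pi\sigma_J^{-1}$ commutes with $S_n$. Schur's lemma and a comparison of traces give
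\begin{equation}\label{schur}
\sum_J\sigma_J\Pi\sigma_J^{-1}=\varepsilon_\lambda\,\mathrm{Id},\qquad
\varepsilon_\lambda=\binom nd\frac{f^{\bar\lambda}}{f^\lambda}=\frac{\hk(\lambda)}{\lambda_1!\,\hk(\bar\lambda)}.
\end{equation}

\begin{theorem}\label{pieri}
Let $P$ have shape $\lambda$ and weight $\ba$, and put $y_i=|J\cap A_i|$. Then
\[
\Pi\sigma_J^{-1}v_P=\sum_R\left(\frac{\varepsilon_\lambda N(R)}{N(P)}\right)^{1/2}\frac{E_P(R)}{K(R)}\,v_R,
\]
where $R$ runs over the tableaux of shape $\bar\lambda$ and weight $\by$.
\end{theorem}

\begin{proof}
The left side is $S_\by$-invariant. So it is a combination of the $v_R$, with coefficients $\langle v_P,\sigma_Jv_{R^+}\rangle$. Let $z=(I\,|\,\mathbf 1)$ be the identity matrix of order $h$ followed by a column of ones. The only table that contributes to $D_{P,R^+}(z)$ is $(\operatorname{diag}\by\,|\,\ba-\by)$, which is the table of $\sigma_J$. Hence
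\begin{equation}\label{coef}
\langle v_P,\sigma_Jv_{R^+}\rangle=\left(\frac{\by!}{\ba!\,\lambda_1!}\right)^{1/2}(\ba-\by)!\;D_{P,R^+}(z).
\end{equation}

We have $z=(\mathbf 0\,|\,I)\,G_1G_2\dotsb G_h$, with $G_i$ of order $h+1$. The factor $D(\mathbf 0\,|\,I)$ identifies $P$ with $(\emptyset,P_0,\dotsc,P_h)$, and $D(G_i)$ changes only the $i$-th term of a chain. Thus in \eqref{mult} the intermediate chains are forced to be $(R_0,\dotsc,R_i,P_i,\dotsc,P_h)$. It follows that
\[
D_{P,R^+}(z)=\prod_{i=1}^hW(R_{i-1},P_{i-1},R_i,P_i)
\]
if $R_i\prec P_i$ for all $i$, and $D_{P,R^+}(z)=0$ otherwise.

When $\bar P_i\prec R_i$ for all $i$, let $\Sigma_i$ be the sum \eqref{Sigma} that occurs in the $i$-th factor of \eqref{EP}. Since $p_i-p_{i-1}+m_i=a_i\geq y_i$, we have
\begin{equation}\label{SE}
(\ba-\by)!\prod_i\Sigma_i=(\ba-\bm)!\,E_P(R).
\end{equation}

Suppose that $R_i\prec P_i$ for all $i$. The product of the expressions \eqref{W} telescopes:
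\begin{align*}
D_{P,R^+}(z)&=\frac{\bigl(w(P)\,w(R)\,w(\lambda/\bar\lambda)\bigr)^{1/2}}{C_\lambda[\lambda_1]_{\bar\lambda}\,w(\bar P)}\prod_i\Sigma_i\\
&=\left(\frac{\varepsilon_\lambda\,\lambda_1!\,M(\bar P)}{(\ba-\bm)!\,K(P)\,M(R)}\right)^{1/2}\prod_i\Sigma_i.
\end{align*}
In the second step we used \eqref{w3}, formula \eqref{w2} with $\kappa=\bar\lambda$, and $w(R)M(R)=w(\bar P)M(\bar P)$. By \eqref{coef} and \eqref{SE}, the coefficient of $v_R$ is
\[
\left(\varepsilon_\lambda\cdot\frac{\by!}{M(R)}\cdot\frac{M(\bar P)}{[\ba]_\bm K(P)}\right)^{1/2}E_P(R),
\]
and by \eqref{N} this is the stated value.

It remains to show that $E_P(R)=0$ if some relation $R_i\prec P_i$ fails. We may assume that $\bar P_j\prec R_j$ for all $j$. Take the least $i$ for which the relation fails, and write $\rho=R_{i-1}$, $\nu=R_i$. By \eqref{interlace}, $\rho_1\leq p_{i-1}\leq p_i<\nu_1$. Every term of $\Sigma_i$ then vanishes: if $\kappa_1>p_{i-1}$ we have $[p_{i-1}]_{\kappa/\rho}=0$, and otherwise $[p_i]_{\nu/\kappa}=0$.
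\end{proof}

\section{Hahn polynomials on contingency tables}

\subsection{The $S_\ba$--$S_\bb$ intertwining functions}

\begin{definition}
Let $P,Q$ be tableaux of the same shape $\lambda$, with $h$ and $k$ steps. If $\lambda$ has at most one row, we set $H_{P,Q}=1$. Otherwise we set
\begin{equation}\label{H}
H_{P,Q}(X)=\sum_{R,T,Y}\frac{E_P(R)\,E_Q(T)}{K(R)\,K(T)}\,H_{R,T}(Y)\binom XY.
\end{equation}
Here $R,T$ run over the tableaux of shape $\bar\lambda$ with $h$ and $k$ steps, and $Y$ runs over the tables whose margins are the weights of $R$ and $T$.
\end{definition}

If $\lambda$ has $r$ rows, the recursion unfolds to
\[
H_{P,Q}(X)=\sum\ \prod_{s=1}^{r-1}\frac{E_{P^{s-1}}(P^s)\,E_{Q^{s-1}}(Q^s)}{K(P^s)\,K(Q^s)}\binom{Y^{s-1}}{Y^s},
\]
where $(P^0,Q^0,Y^0)=(P,Q,X)$. The sum is over all tableaux $P^s,Q^s$ of shape $(\lambda_{s+1},\dotsc,\lambda_r)$ and all tables $Y^s$ having their weights as margins. The range of summation depends only on $\bar\lambda$, $h$ and $k$.

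\begin{theorem}\label{main}
Let $\ba$ and $\bb$ be arbitrary compositions of $n$. Let $(P,Q)$ run over the pairs of tableaux of weights $\ba,\bb$ and of a common shape $\lambda\vdash n$.
\begin{enumerate}
\item For every $g\in S_n$, $H_{P,Q}(X(g))=\sqrt{N(P)N(Q)}\,\langle v_P,gv_Q\rangle$.
\item The $H_{P,Q}$ form an orthogonal basis for the $S_\ba$--$S_\bb$ intertwining functions, and
\begin{equation}\label{orth}
\sum_X\frac{\ba!\,\bb!}{n!\,X!}\,H_{P,Q}(X)H_{P',Q'}(X)=\delta_{P,P'}\,\delta_{Q,Q'}\,\frac{N(P)\,N(Q)}{f^\lambda},
\end{equation}
where $N$ and $f^\lambda$ are the products \eqref{N} and \eqref{hook}.
\item $H_{P,Q}$ has degree $n-\lambda_1$ in $X$, and it is orthogonal to all polynomials of smaller degree.
\item For fixed $\bar P$ and $\bar Q$, $H_{P,Q}(X)$ is a polynomial in $X$, $\ba$ and $\bb$ with rational coefficients.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove 1 by induction on the number of rows of $\lambda$. With at most one row, both sides equal $1$. In general, let $d=n-\lambda_1$. For a $d$-subset $J$ put $J'=g^{-1}J$ and $g_J=\sigma_J^{-1}g\sigma_{J'}$. Then $g_J\in S_d\times S_{n-d}$ commutes with $\Pi$, and \eqref{schur} gives
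\[
\langle v_P,gv_Q\rangle=\frac1{\varepsilon_\lambda}\sum_J\bigl\langle\Pi\sigma_J^{-1}v_P,\;g_J\,\Pi\sigma_{J'}^{-1}v_Q\bigr\rangle.
\]
With respect to the compositions $(|J\cap A_i|)_i$ and $(|J'\cap B_j|)_j$ of $d$, the $S_d$-component of $g_J$ has the table $Y=(|J\cap A_i\cap gB_j|)_{i,j}$. Each $Y$ arises from $\binom{X(g)}Y$ subsets $J$. Applying Theorem \ref{pieri} to both vectors, we obtain
\[
\sqrt{N(P)N(Q)}\,\varphi_{P,Q}(X)=\sum_{R,T,Y}\frac{E_P(R)E_Q(T)}{K(R)K(T)}\sqrt{N(R)N(T)}\,\varphi_{R,T}(Y)\binom XY.
\]
By the induction hypothesis, the right side is \eqref{H}.

By Lemma \ref{basis} and Schur's orthogonality relations, the functions $\langle v_P,gv_Q\rangle$ form an orthogonal basis for the intertwining functions, with squared norms $1/f^\lambda$. This gives 2.

Formula \eqref{H} has degree at most $d$. Since $x_{ij}(g)=\langle1_{A_i},g1_{B_j}\rangle$, a monomial of degree $e$ in $X$ is a matrix coefficient of $(\mathbb C^n)^{\otimes e}$. By Young's rule, every constituent $S^\mu$ of this module has $\mu_1\geq n-e$. For $e<d$ the monomial is therefore orthogonal to $H_{P,Q}$. As $H_{P,Q}$ has positive norm, 3 follows.

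Finally, in \eqref{H} the numbers $K(R)$, $K(T)$ and $H_{R,T}(Y)$ are rational and do not depend on $\ba,\bb$. So 4 follows from Lemma \ref{poly}.
\end{proof}

\begin{example}
For $k=2$ the shape $\lambda$ has at most two rows. An invariant vector is determined up to a scalar by its types under the groups $\Sym(A_1\cup\dotsb\cup A_i)$. Hence the $H_{P,Q}$ are multiples of the Karlin--McGregor polynomials in \cite[Example 3.3]{Sc}, with the parts of $\ba$ in reverse order.
\end{example}

\begin{example}
Let $h=k=3$ and $\lambda=(n-2,1,1)$, so that $\bar P=\bar Q=(\emptyset,\emptyset,(1),(1,1))$. The tableaux $R$ are the columns with entries $12$, $13$ and $23$. Each has $K(R)=2$, and the values of $E_P(R)$ are $a_1+a_2$ times $a_3$, $-a_2$ and $a_1$. The numbers $H_{R,T}(Y)$ are $\pm2$. On tables, \eqref{H} becomes
\[
H_{P,Q}(X)=\tfrac n2\,(a_1+a_2)(b_1+b_2)\det X.
\]
Since $N(P)=\frac n2a_1a_2a_3(a_1+a_2)^2$, formula \eqref{orth} says that the mean of $(\det X)^2$ is $a_1a_2a_3b_1b_2b_3/\binom{n-1}2$.
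\end{example}

\begin{remark}
For $\bb=\ba$, the average of the character $\chi^\lambda$ over $gS_\ba$ equals $\sum_PH_{P,P}(X(g))/N(P)$. This holds for all $\lambda$ and $g$. Dunkl obtained much shorter expressions at certain cycles, for hook shapes \cite{Du3} and for two-row shapes with $h=3$ \cite{Du4}.
\end{remark}

\subsection{Difference equations and continuous parameters}

\begin{corollary}
Let $2\leq s\leq h$, and let $c(P_s)$ be the sum of the contents of $P_s$. On tables, $H=H_{P,Q}$ satisfies
\begin{multline*}
\sum_{i<i'\leq s}\ \sum_{j\neq j'}x_{ij}x_{i'j'}\bigl[H(X-e_{ij}-e_{i'j'}+e_{ij'}+e_{i'j})-H(X)\bigr]\\
=\left(c(P_s)-\binom{|P_s|}2\right)H(X).
\end{multline*}
The same holds with columns and $Q$ in place of rows and $P$.
\end{corollary}

\begin{proof}
The left side is $\sum_\sigma[H(X(\sigma g))-H(X(g))]$, where $\sigma$ runs over the transpositions of $A_1\cup\dotsb\cup A_s$. The sum of these transpositions acts on $v_P$ as the scalar $c(P_s)$.
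\end{proof}

The case $s=h$ shows that the $H_{P,Q}$ are a complete orthogonal system of eigenfunctions for the Markov chain of \cite{Si}.

By part 4 of Theorem \ref{main}, the margins in $H_{P,Q}$ may be replaced by real numbers. Fix nonnegative integers $b_2,\dotsc,b_k$ with sum $b$, and real numbers $\gamma_1,\dotsc,\gamma_h>0$. Consider the arrays $(x_{ij})_{1\leq i\leq h,\,2\leq j\leq k}$ of nonnegative integers with column sums $b_j$, and denote their row sums by $x_{i*}$. We give them the weight
\begin{equation}\label{polya}
\frac{\prod_i(\gamma_i)_{x_{i*}}}{(\gamma_1+\dotsb+\gamma_h)_b}\ \prod_{j=2}^k\frac{b_j!}{x_{1j}!\dotsb x_{hj}!},
\end{equation}
where $(\gamma)_m$ is the rising factorial. This is the law of $k-1$ successive samples from one P\'olya urn. For $k=2$ it is the weight of \cite{KM}.

\begin{corollary}
Set $a_i=-\gamma_i$, $n=\sum_ia_i$, $b_1=n-b$ and $x_{i1}=a_i-x_{i*}$. Let $(\bar P,\bar Q)$ run over the pairs of tableaux of equal shape, with $h$ and $k$ steps, such that $\bar P_1=\bar Q_1=\emptyset$ and $|\bar Q_j/\bar Q_{j-1}|\leq b_j$ for $j\geq2$. The corresponding polynomials $H_{P,Q}$ form an orthogonal basis for the weight \eqref{polya}, with the norms \eqref{orth}.
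\end{corollary}

\begin{proof}
First let the $a_i$ be large integers. Then the tables correspond bijectively to our arrays, and the pairs $(P,Q)$ to the pairs $(\bar P,\bar Q)$ in the statement. In particular these two sets have the same size. Moreover, $\pi(X)$ is \eqref{polya} with $\gamma_i=-a_i$. Thus \eqref{orth} is an identity between rational functions of $\ba$, and it persists for negative $a_i$.

We must check that the norms remain finite and nonzero. A box of $\bar P_i/\bar P_{i-1}$ has content at least $-|\bar P_{i-1}|\geq1-|\bar P_i|$, and it exists only for $i\geq2$. The same is true for $\bar Q$. Hence all the linear factors of $K(P)$ and $K(Q)$ are negative, and so are those of $[\ba]_\bm$ and of the expression \eqref{hook} for $f^\lambda$. The remaining factors are positive constants.
\end{proof}

\section{The range of the tree method}

\subsection{Labeled trees}

Let $\mathcal T$ be a rooted binary tree with leaves $1,\dotsc,h$. For a vertex $\tau$, let $A_\tau$ be the union of the $A_i$ over the leaves below $\tau$. We call $\mathcal T$ a \emph{comb} if every internal vertex has a leaf among its sons. After renumbering the leaves, the sets $A_\tau$ at the internal vertices of a comb are $A_1\cup\dotsb\cup A_i$, for $2\leq i\leq h$.

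A \emph{labeling} $\xi$ assigns a partition $\xi_\tau$ to each vertex, with $\xi_\tau=\emptyset$ at the leaves. The representation labelings of \cite{Sc} are those in which every $\xi_\tau$ has at most one row. For large $a_1,\dotsc,a_h$, put $\lambda_\tau=(|A_\tau|-|\xi_\tau|,\xi_\tau)$, and let $\lambda$ be this partition at the root. Let $V(\xi)$ be the space of vectors in $S^\lambda$ that lie, for every $\tau$, in the isotypic component of type $\lambda_\tau$ for $\Sym(A_\tau)$. These vectors are $S_\ba$-invariant. By transitivity of restriction,
\begin{equation}\label{dim}
\dim V(\xi)=\prod_\tau c^{\lambda_\tau}_{\lambda_{\tau'},\lambda_{\tau''}},
\end{equation}
the product of the Littlewood--Richardson coefficients over the internal vertices $\tau$, with sons $\tau'$ and $\tau''$.

Let $\mathcal U$ be a second tree, with $k$ leaves, and let $\eta$ be a labeling of $\mathcal U$ with the same root label as $\xi$. The \emph{block} $\mathcal B(\xi,\eta)$ is the span of the functions $g\mapsto\langle v,gv'\rangle$, with $v\in V(\xi)$ and $v'\in V(\eta)$. Distinct blocks are orthogonal, and the tree method asks for an orthogonal basis in each of them.

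We regard $(\ba,\bb)$ as a point of $\Lambda=\{(\ba,\bb)\in\mathbb R^{h+k}:\sum a_i=\sum b_j\}$, and we use the following terms.
\begin{itemize}
\item A property holds \emph{generically} if it holds at all integer points of $\Lambda$ with sufficiently large coordinates, outside a proper algebraic subset. Such points are Zariski dense.
\item A \emph{rational family} is a polynomial in $X$ whose coefficients are complex rational functions on $\Lambda$. By \eqref{moments}, the scalar product of two rational families is generically given by a rational function.
\item A nonzero rational function \emph{splits} if it is a quotient of products of complex polynomials of degree at most one.
\end{itemize}

\begin{definition}
The pair $(\mathcal T,\mathcal U)$ is \emph{of product type} if for every block there are rational families that generically form an orthogonal basis of it, and whose squared norms split.
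\end{definition}

\subsection{A block of dimension two}

Let $U=S^{(2,1)}$, and let $\sigma'=(13)$ and $\sigma''=(23)$ act on it. For real $s,t\neq\pm1$ consider the self-adjoint operator
\[
\Gamma(s,t)=(s-\sigma')^{-1}+(t-\sigma'')^{-1}.
\]
On $U$ we have $\sigma'+\sigma''=-(12)$, and each transposition has eigenvalues $1$ and $-1$. Writing $\Gamma=(s-\sigma')^{-1}(s+t-\sigma'-\sigma'')(t-\sigma'')^{-1}$, we find
\begin{equation}\label{dettr}
\det\Gamma=\frac{(s+t)^2-1}{(s^2-1)(t^2-1)},\qquad
\tr\Gamma=\frac{2s}{s^2-1}+\frac{2t}{t^2-1}.
\end{equation}

\begin{lemma}\label{block}
Suppose that $k\geq3$ and that $\mathcal T$ has a vertex $\tau$ whose sons $\tau',\tau''$ are both internal. Put $s=|A_{\tau'}|-1$ and $t=|A_{\tau''}|-1$. Then there are rational families $\Phi_u$, linear in $u\in U$, such that generically $\{\Phi_u:u\in U\}$ is a block and
\[
\lVert\Phi_u\rVert^2=C\,\langle\Gamma(s,t)u,u\rangle.
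\]
Here $C$ is a real rational function that splits and does not depend on $u$.
\end{lemma}

\begin{proof}
Label $\tau'$ and $\tau''$ by $(1)$, label $\tau$ and its ancestors by $(2,1)$, and label the other vertices by $\emptyset$. This defines $\xi$, and $\lambda=(n-3,2,1)$. The skew diagram $\lambda_\tau/\lambda_{\tau'}$ consists of three disconnected rows, of lengths $t-1,1,1$. So the factor of \eqref{dim} at $\tau$ is the number of tableaux of shape $(t,1)$ and weight $(t-1,1,1)$, namely $2$. The other factors are $1$ by Pieri's rule. Thus $\dim V(\xi)=2$.

Since $k\geq3$, the root of $\mathcal U$ has an internal son. Label this son by $(2)$, the root by $(2,1)$, and the other vertices by $\emptyset$. This defines $\eta$, and $\dim V(\eta)=1$. The two sons of the chosen son and the other son of the root merge $\bb$ into a composition with three parts. After renumbering the leaves, $V(\eta)$ is spanned by the vector $v_Q$ for this composition with $\bar Q=(\emptyset,\emptyset,(2),(2,1))$.

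We realize $S^\lambda$ inside $\mathcal F=\operatorname{Ind}_{S_3\times S_{n-3}}^{S_n}(U\otimes1)$. This is the space of $U$-valued functions on triples of distinct points such that
\[
F(x_{\sigma(1)},x_{\sigma(2)},x_{\sigma(3)})=\sigma^{-1}F(x_1,x_2,x_3)\qquad(\sigma\in S_3),
\]
the squared norm being a sum over $3$-subsets. By \eqref{schur}, the map that sends $v$ to the function $(g(1),g(2),g(3))\mapsto\varepsilon_\lambda^{-1/2}\Pi g^{-1}v$ is an equivariant isometry of $S^\lambda$ into $\mathcal F$. Let $F'$ be the image of $\sqrt{N(Q)}\,v_Q$. By Theorem \ref{pieri}, its values are polynomials in $\bb$.

Write $A'=A_{\tau'}$ and $A''=A_{\tau''}$. The sons of $\tau'$ split $A'$ into two sets $A'_1,A'_2$. Let $\phi$ be equal to $|A'_2|$ on $A'_1$ and to $-|A'_1|$ on $A'_2$. It has sum zero, and $\lVert\phi\rVert^2=|A'_1||A'_2||A'|$. Define $\psi$ on $A''$ in the same way. For $u\in U$ set
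\[
u'=(s-\sigma')^{-1}u,\qquad u''=-(t-\sigma'')^{-1}u.
\]
Define $F_u\in\mathcal F$ by setting, for $x\in A'$ and $y\in A''$,
\[
F_u(x,y,z)=\begin{cases}
\psi(y)\bigl(\phi(x)+\phi(z)\sigma'\bigr)u'&\text{if }z\in A',\\
\phi(x)\bigl(\psi(y)+\psi(z)\sigma''\bigr)u''&\text{if }z\in A''.
\end{cases}
\]
We extend it by $S_3$-equivariance, and by zero on the triples that miss $A'$, miss $A''$ or are not contained in $A_\tau$.

The sum of $F_u$ over any one of its arguments is zero. Indeed, for $x\in A'$ and $y\in A''$,
\[
\sum_zF_u(x,y,z)=\phi(x)\psi(y)\bigl[(s-\sigma')u'+(t-\sigma'')u''\bigr]=0.
\]
If $x,y$ both lie in $A'$ or both in $A''$, the sum vanishes because $\psi$ and $\phi$ have sum zero. The other cases are trivial or follow by equivariance. Since also $(12)+(13)+(23)=0$ on $U$, the sum of all transpositions of $S_n$ acts on $F_u$ as $\binom{n-3}2-3$. This is the content sum of $\lambda$. The other constituents of $\mathcal F$ are $(n-2,2)$, $(n-2,1,1)$ and $(n-1,1)$, and they have larger content sums. Hence $F_u\in S^\lambda$.

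The same argument gives the required type at $\tau$ and at each of its ancestors. The types at $\tau'$ and $\tau''$ are correct because $F_u$ depends linearly and equivariantly on $\phi$ and on $\psi$. The groups at the remaining vertices fix $F_u$. So $F_u\in V(\xi)$. Moreover,
\[
\frac12\sum_{x\neq z\in A'}\lVert\phi(x)u'+\phi(z)\sigma'u'\rVert^2=\lVert\phi\rVert^2\langle(s-\sigma')u',u'\rangle,
\]
and similarly for $A''$. Therefore
\[
\lVert F_u\rVert^2=\lVert\phi\rVert^2\lVert\psi\rVert^2\langle\Gamma(s,t)u,u\rangle.
\]
For $s,t>1$ the operator $\Gamma$ is positive definite, so the $F_u$ exhaust $V(\xi)$.

Set $\Phi_u(g)=\langle F_u,gF'\rangle$. The contribution of an ordered triple depends only on the cells $A_i\cap gB_j$ containing its entries, and it is rational in $\ba,\bb$. The number of triples in given cells is a polynomial in $X$. Thus $\Phi_u$ is a rational family. Schur's relations give its norm, with $C=\lVert\phi\rVert^2\lVert\psi\rVert^2N(Q)/f^\lambda$.
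\end{proof}

The obstruction appears when $s$ and $t$ are allowed to take all real values.

\begin{lemma}\label{sign}
There is no $U$-valued rational function $u(s,t)$ on $\mathbb R^2$ such that $\langle\Gamma u,u\rangle$ splits.
\end{lemma}

\begin{proof}
Suppose that $F=\langle\Gamma u,u\rangle$ splits. Since $F$ is real, its linear factors that are not proportional to real ones occur in conjugate pairs, and do not affect its sign. Let $\mathcal L$ be the set of real lines along which $F$ has odd order. Let $L$ be the product of their equations, with the sign chosen so that $FL>0$ on a dense open set.

Put $r=-s-t$ and
\[
\Omega=\{(s,t):(r^2-1)(s^2-1)(t^2-1)>0\}.
\]
By \eqref{dettr}, $\Gamma$ is definite on $\Omega$. So the sign of $\tr\Gamma$ is locally constant on $\Omega$, and it equals the sign of $F$, hence of $L$, on a dense subset. As $L$ changes sign across each line of $\mathcal L$, no such line meets $\Omega$. It follows that $L$ and $\tr\Gamma$ have the same sign at every point of $\Omega$.

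Consider the triangle formed by the lines $r=1$, $s=1$ and $t=1$. At its vertices, $(r,s,t)$ is a permutation of $(1,1,-2)$. Take a line through a vertex, different from the two sides. On this line each of $r,s,t$ is either nonconstant or equal to $-2$, so its distant points lie in $\Omega$. Hence only the two sides through a vertex can be lines of $\mathcal L$ through it.

Now cross a vertex along the line on which $(r,s,t)$ is the corresponding permutation of $(1+\epsilon,1+\epsilon,-2-2\epsilon)$. For small $\epsilon\neq0$ these points lie in $\Omega$. By \eqref{dettr}, $\tr\Gamma$ has a simple pole at $\epsilon=0$, so $L$ changes sign there. Consequently exactly one of the two sides through each vertex belongs to $\mathcal L$. Summing over the three vertices, we find that twice the number of sides in $\mathcal L$ equals $3$, a contradiction.
\end{proof}

\subsection{The pairs of trees of product type}

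\begin{theorem}\label{trees}
Let $\mathcal T$ and $\mathcal U$ be rooted binary trees with $h\geq2$ and $k\geq2$ leaves. The pair $(\mathcal T,\mathcal U)$ is of product type if and only if $h=2$, or $k=2$, or both trees are combs. In every other case there is a block of dimension two in which no rational family has a squared norm that splits.
\end{theorem}

\begin{proof}
If both trees are combs, every nonzero block is spanned by one polynomial $H_{P,Q}$. Theorem \ref{main}, with \eqref{N} and \eqref{hook}, shows that the pair is of product type.

The map $g\mapsto g^{-1}$ exchanges the two trees, so among the cases $h=2$ and $k=2$ it suffices to consider $k=2$. This is the case settled in \cite{Sc}. The labels of a nonzero block have at most one row, and the block is spanned by one of the functions $\Phi$ of \cite[Theorem 3.7]{Sc}. Let $(d)$ be the root label and $\mathbf x$ the second column of $X$. By \cite[Lemmas 3.5 and 3.9]{Sc}, $\Phi$ is a combination of the $\binom{\mathbf x}{\by}$ with $|\by|=d$, whose coefficients are products of Hahn polynomials and are polynomial in $\ba$. By \cite[Theorem 2.6 and Corollary 3.6]{Sc}, its squared norm for $\pi$ is $\binom{n-2e}{b_2-e}/\binom n{b_2}$ times a quotient of products of linear factors, where $e$ is the total size of the labels at the sons of the root. Hence it splits.

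In the remaining cases $h,k\geq3$, and we may assume that $\mathcal T$ is not a comb. Then Lemma \ref{block} applies. Suppose that a rational family $\Psi$ lies generically in the block found there, and that $\lVert\Psi\rVert^2$ splits. At each generic point, $\Psi=\Phi_u$ on tables for a unique $u\in U$. For every fixed $u_0\in U$, the quantity
\[
\langle\Psi,\Phi_{u_0}\rangle=C\,\langle\Gamma u,u_0\rangle
\]
is rational on $\Lambda$. Therefore $u$ is a rational function on $\Lambda$. By Zariski density, $\langle\Gamma u,u\rangle=\lVert\Psi\rVert^2/C$ as rational functions, and the right side splits.

The affine functions $s$ and $t$ are independent on $\Lambda$. Complete them to a system of affine coordinates, and fix the other coordinates at real values for which $u$ remains defined and no linear factor vanishes identically. The resulting function $u(s,t)$ contradicts Lemma \ref{sign}.
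\end{proof}

\begin{remark}
Every block has orthogonal bases, by the Gram--Schmidt process. Theorem \ref{trees} concerns the form of their norms, and some hypothesis such as rationality is necessary, since any vector can be divided by its length. By Schur--Weyl duality, the space $U$ in Lemma \ref{block} is a multiplicity space for a tensor product of two irreducible representations of $SU(3)$. The negative part of the theorem is thus an obstruction to product formulas in the missing label problem for that group, on which see \cite{CPV}.
\end{remark}

\end{document}
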